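\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qst}[thm]{Question}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Smooth almost transitive norms on Hilbert space and Fraïssé Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Mazur's rotation problem ; almost transitive norm ; Fraïssé Banach space ; quantifier elimination}
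\subjclass[2020]{46B04 ; 46C15 ; 46B03 ; 03C66}

\begin{abstract}
  The isometric part of Mazur's rotation problem asks whether an equivalent almost transitive norm on a Hilbert space must be Euclidean.
  We show that if such a norm is twice Fréchet differentiable at one point, then its constants of $2$-smoothness and $2$-convexity both equal the square of its distance to a Hilbert space.
  We deduce that it is Euclidean if its fourth or sixth power is a polynomial, or if the space is Fraïssé.
  It follows that Hilbert spaces are the only Fraïssé Banach spaces with a $C^\infty$ norm, and the only ones of cotype $2$ whose norm is twice Fréchet differentiable at some point.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Mazur's rotation problem \cite{Ban} asks whether a separable Banach space whose linear isometries act transitively on the unit sphere is a Hilbert space.
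Its isometric part \cite[Problem~1.2]{CFR} asks whether an equivalent transitive norm on a Hilbert space, separable or not, is Euclidean.
Taking ultrapowers, one may equivalently ask this of \emph{almost transitive} norms, those for which the orbits are dense in the sphere \cite[Problem~5.5]{Tal1}.
When the isometry group is amenable one can average an inner product \cite{Dix}, and the answer is positive.
The difficulty is that there is no reason for the group to be amenable.

The same difficulty arises in model theory.
Ben Yaacov and Henson \cite{BH} derived the uniqueness and homogeneity of the Gurarij space $\bG$ from the fact that its theory is $\aleph_0$-categorical and eliminates quantifiers.
The separable spaces that share this property are the separable \emph{Fraïssé} spaces of Ferenczi, López-Abad, Mbombo and Todorcevic \cite{FLMT} (see also \cite{CRD}).
The known examples are $\bG$ and $L_p[0,1]$ for $1 \leq p < \infty$, $p \neq 4,6,8,\ldots$, and it is asked in \cite{FLMT} whether there are others.
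Fraïssé spaces are almost transitive, so the two problems meet at the renormings of Hilbert space.

We prove three results in this direction, none of which assumes amenability.
Let $X$ be almost transitive and isomorphic to a Hilbert space, and let $D$ be the square of the Banach-Mazur distance between the two.
\begin{itemize}
\item The constants of $2$-smoothness and $2$-convexity of $X$ are at most $D$.
  If the norm is twice Fréchet differentiable at one point, both are \emph{equal} to $D$ (Theorem~\ref{thm:Constants}).
\item If $\|{\cdot}\|^4$ or $\|{\cdot}\|^6$ is a polynomial, then $X$ is a Hilbert space (Theorem~\ref{thm:Polynomial}).
\item If $X$ is Fraïssé and its norm is twice Fréchet differentiable at one point, then $X$ is a Hilbert space (Theorem~\ref{thm:FraisseRenorming}).
  Consequently, every Fraïssé Banach space with a $C^\infty$ norm is a Hilbert space (Theorem~\ref{thm:SmoothFraisse}).
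\end{itemize}
These results fall short of solving either problem.
We do not know how to remove the differentiability hypotheses, nor whether a smooth almost transitive renorming of Hilbert space is always Euclidean.

The closest earlier work is that of Cabello Sánchez \cite{Cab}.
He studies almost transitive renormings of Hilbert space by means of tangent ellipsoids, and shows that separable transitive ones are twice Gâteaux differentiable.
Section~\ref{sec:Forms} uses his idea, keeping track of the optimal constant; the idea of transporting nearly extremal behaviour by isometries is already in Finet \cite{Fin}.
The positive results on the isometric problem that we know of assume the existence of special isometries or of large Euclidean subspaces \cite{Ran2,Tal2,FR}.
Contractive projections in Fraïssé spaces were studied by Ferenczi and López-Abad \cite{FL}.

\medskip

In Section~\ref{sec:Forms} we show that every point is a contact point for optimal inner products.
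In Section~\ref{sec:Measures} we introduce two probability measures on the sphere which are almost extremal for \emph{all} optimal inner products at once.
They serve as a substitute for an invariant mean, and they produce a $1$-complemented Euclidean plane in an ultrapower.
In Section~\ref{sec:Hessians} we average second derivatives against these measures, and in Section~\ref{sec:Polynomial} we treat polynomial norms.
In Section~\ref{sec:Planes} we perturb a Euclidean plane by Gaussian noise that is almost invariant under a rotation, in the spirit of Milman's proof of Dvoretzky's theorem.
Section~\ref{sec:SmoothFraisse} removes the assumption that the space is isomorphic to a Hilbert space.

\medskip

All spaces are real.
We write $S(X)$ for the unit sphere of $X$, $\Aut(X)$ for the group of surjective linear isometries, and $\varphi(x) = \|x\|^2$.
If $q$ is a quadratic form, $q(x,y)$ is the associated symmetric bilinear form.
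Differentiability of a norm always refers to non-zero points.

\section{Optimal quadratic forms}
\label{sec:Forms}

\begin{conv}
  Until the end of Section~\ref{sec:Planes}, $X$ is almost transitive and isomorphic to a Hilbert space, and $Z$ is an ultrapower of $X$ by a free ultrafilter on $\bN$.
  We let $D \geq 1$ be the least number for which the set
  \begin{gather*}
    \cQ = \{ q : q \text{ is a quadratic form on } X \text{ and } \varphi \leq q \leq D\varphi \}
  \end{gather*}
  is non-empty.
\end{conv}

These sets are compact for point-wise convergence, so the least such $D$ exists.
The set $\cQ$ is invariant under $\Aut(X)$, and $X$ is a Hilbert space if and only if $D = 1$.

\begin{lem}
  \label{lem:Contact}
  For every $x \in X$ there are $q_x^+, q_x^- \in \cQ$ such that $q_x^+(x) = \varphi(x)$ and $q_x^-(x) = D\varphi(x)$.
\end{lem}
\begin{proof}
  We may assume that $\|x\| = 1$.
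  Fix $q \in \cQ$.
  Since $D$ is minimal, the infimum and supremum of $q$ on $S(X)$ are $1$ and $D$.
  By almost transitivity there are $g_n \in \Aut(X)$ with $q(g_n x) \rightarrow 1$, and any cluster point of $(q \circ g_n)$ will do for $q_x^+$.
  The form $q_x^-$ is obtained in the same way.
\end{proof}

We fix such a choice of $q_x^\pm$.
We have $D^{-1} q_x^- \leq \varphi \leq q_x^+$, with equality at $x$.
Hence $\varphi$ is Fréchet differentiable at $x$, and its derivative is $2Jx$, where
\begin{gather}
  \label{eq:J}
  Jx = q_x^+(x,\cdot) = D^{-1} q_x^-(x,\cdot).
\end{gather}
Thus $J$ is the duality map, and it is onto $X^*$ since $X$ is reflexive.
Let
\begin{gather*}
  B(x,h) = \varphi(x+h) - \varphi(x) - 2\langle Jx,h \rangle.
\end{gather*}
Expanding the two quadratic forms at $x$, we get
\begin{gather}
  \label{eq:Bregman}
  D^{-1} \varphi(h) \leq B(x,h) \leq q_x^+(h) \leq D \varphi(h).
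\end{gather}
Since $\varphi$ is convex, the upper bound implies, as is standard, that $J$ is $D$-Lipschitz.
Therefore the ultrapower of $J$ is the duality map of $Z$, and the outer inequalities of \eqref{eq:Bregman} hold in $Z$ as well.

\begin{lem}
  \label{lem:NearContact}
  If $q \in \cQ$ and $w \in S(X)$, then $\| D\, Jw - q(w,\cdot) \| \leq D \sqrt{D - q(w)}$.
\end{lem}
\begin{proof}
  Let $\lambda = D\,Jw - q(w,\cdot)$.
  By \eqref{eq:Bregman}, for every $h$,
  \begin{gather*}
    0 \leq D\varphi(w+h) - q(w+h) \leq D - q(w) + 2\lambda(h) + D^2 \|h\|^2.
  \end{gather*}
  Now minimise over $h$.
\end{proof}

\section{Extremal measures}
\label{sec:Measures}

In this section we assume that $D > 1$.
The first lemma is a form of the Hahn-Banach criterion for factorisation through a Hilbert space, due to Lindenstrauss and Pełczyński \cite{LP}.

\begin{lem}
  \label{lem:Measures}
  There are symmetric, finitely valued random vectors $Y_n, W_n \in S(X)$, and numbers $1 \leq D_n \leq D$ tending to $D$, such that for every quadratic form $q$,
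  \begin{gather}
    \label{eq:Covariance}
    \bE\, q(W_n) = D_n\, \bE\, q(Y_n).
  \end{gather}
\end{lem}
\begin{proof}
  Let $1 \leq D' < D$.
  For a symmetric tensor $\tau \in X \otimes X$, put
  \begin{gather*}
    p(\tau) = \inf \Bigl\{ D' \sum \varphi(w_j) - \sum \varphi(y_i) : \tau = \sum w_j \otimes w_j - \sum y_i \otimes y_i \Bigr\},
  \end{gather*}
  all sums being finite.
  If $p(0) = 0$, then $p$ is finite and sublinear.
  A linear functional $\ell \leq p$ then yields a quadratic form $q(x) = \ell(x \otimes x)$ with $\varphi \leq q \leq D'\varphi$, contrary to the choice of $D$.

  Hence there are non-zero vectors with $\sum w_j \otimes w_j = \sum y_i \otimes y_i$, such that $a = \sum \varphi(y_i)$ and $b = \sum \varphi(w_j)$ satisfy $a > D'b$.
  Let $Y$ equal $\pm y_i/\|y_i\|$ with probability $\varphi(y_i)/2a$ for each sign, and define $W$ from the $w_j$ and $b$ in the same way.
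  Then $\bE\, q(W) = (a/b)\, \bE\, q(Y)$ for all $q$.
  Taking $q \in \cQ$ shows that $a/b \leq D$.
\end{proof}

Let $\eta_n = D/D_n - 1$, which tends to zero.

\begin{lem}
  \label{lem:Extremal}
  \begin{enumerate}
  \item For every $q \in \cQ$ we have $\bE |q(Y_n) - 1| \leq \eta_n$ and $\bE |q(W_n) - D| \leq D\eta_n$.
  \item As $n \rightarrow \infty$, both $\bE \lambda(Y_n)^2$ and $\bE \lambda(W_n)^2$ tend to zero, uniformly in $\lambda \in S(X^*)$.
  \item For every $h \in X$,
    \begin{gather*}
      \bE\, B(Y_n,h) \leq \varphi(h) + \eta_n, \qquad \bE\, B(W_n,h) \geq \varphi(h) - \eta_n.
    \end{gather*}
  \end{enumerate}
\end{lem}
\begin{proof}
  For the first item, $q(Y_n) \geq 1$ and $q(W_n) \leq D$, while \eqref{eq:Covariance} gives $\bE\, q(Y_n) \leq D/D_n$ and $\bE\, q(W_n) \geq D_n$.

  For the second, write $\lambda = Jx$ with $x \in S(X)$.
  By \eqref{eq:J} we have $q_x^+(W_n,x) = \lambda(W_n)$ and $q_x^-(W_n,x) = D\lambda(W_n)$.
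  By Lemma~\ref{lem:NearContact} both quantities are close to $D\langle JW_n,x \rangle$, and more precisely
  \begin{gather*}
    (D-1) |\lambda(W_n)| \leq D \sqrt{D - q_x^+(W_n)} + D \sqrt{D - q_x^-(W_n)}.
  \end{gather*}
  Together with the first item this settles the case of $W_n$.
  The case of $Y_n$ follows by applying \eqref{eq:Covariance} to $\lambda^2$.

  For the third, we use the optimal forms attached to $h$.
  By symmetry of $Y_n$ and $W_n$ all linear terms have mean zero, so
  \begin{align*}
    1 + \bE\, B(Y_n,h) & = \bE\, \varphi(Y_n+h) \leq \bE\, q_h^+(Y_n) + \varphi(h) \leq 1 + \eta_n + \varphi(h), \\
    1 + \bE\, B(W_n,h) & = \bE\, \varphi(W_n+h) \geq D^{-1} \bE\, q_h^-(W_n) + \varphi(h) \geq 1 - \eta_n + \varphi(h). \qedhere
  \end{align*}
\end{proof}

The point of the third item is that one random vector works for all $h$ simultaneously.

We shall turn statements about these random vectors into statements about $Z$ as follows.
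For each $n$, take independent random vectors
\begin{gather*}
  Y_n,\ K_{n,1},\ K_{n,2},\ \ldots \quad \text{with the law of } Y_n, \qquad W_n,\ W_n' \quad \text{with the law of } W_n.
\end{gather*}
Suppose that countably many real functions of them converge in probability to constants as $n \rightarrow \infty$.
By a diagonal argument we can choose values of the random vectors for which all these functions converge to the same constants.
The chosen values represent unit vectors $y, k_1, k_2, \ldots, w, w' \in Z$, and we say that these are obtained by \emph{sampling}.

\begin{prp}
  \label{prp:Plane}
  One can sample $y, w \in Z$ so that $\|sy + tw\|^2 = s^2 + t^2$ for all $s,t$, and $J$ is linear on the plane spanned by $y$ and $w$.
\end{prp}
\begin{proof}
  By independence and the uniformity in Lemma~\ref{lem:Extremal}, we have in probability
  \begin{gather*}
    q_{W_n}^+(Y_n) \rightarrow 1, \qquad q_{Y_n}^-(W_n) \rightarrow D, \qquad \langle JW_n,Y_n \rangle \rightarrow 0, \qquad \langle JY_n,W_n \rangle \rightarrow 0.
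  \end{gather*}
  Sample accordingly, and let $q^+$ and $q^-$ be the quadratic forms on $Z$ given by the chosen values of $q_{W_n}^+$ and $q_{Y_n}^-$.
  Then $D^{-1} q^- \leq \varphi \leq q^+$ on $Z$.
  By \eqref{eq:J}, $q^+(y,w) = q^-(y,w) = 0$, so
  \begin{gather*}
    q^+(sy+tw) = s^2 + t^2 = D^{-1} q^-(sy+tw).
  \end{gather*}
  Thus the function $q^+ - \varphi \geq 0$ vanishes on the plane.
  Its derivative vanishes there too, that is, $Je = q^+(e,\cdot)$ for every $e$ in the plane.
\end{proof}

\section{Second derivatives}
\label{sec:Hessians}

\begin{dfn}
  We say that a norm is \emph{twice differentiable somewhere} if there are $x_0 \neq 0$, a functional $\lambda \in X^*$ and a bounded quadratic form $H$ such that
  \begin{gather*}
    \varphi(x_0 + h) = \varphi(x_0) + 2\lambda(h) + H(h) + o\bigl( \|h\|^2 \bigr).
  \end{gather*}
\end{dfn}

This holds, in particular, if the norm is twice Fréchet differentiable at one point.
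Almost transitivity makes the condition uniform.

\begin{lem}
  \label{lem:Taylor}
  Assume that the norm of $X$ is twice differentiable somewhere.
  Then there are quadratic forms $H_x$, for $x \in S(X)$, and a bounded non-decreasing function $\omega$ tending to $0$ at $0$, such that for all $h$,
  \begin{gather}
    \label{eq:Taylor}
    |B(x,h) - H_x(h)| \leq \omega(\|h\|) \|h\|^2, \qquad \| J(x+h) - Jx - H_x(h,\cdot) \| \leq \omega(\|h\|) \|h\|.
  \end{gather}
  We have $D^{-1}\varphi \leq H_x \leq q_x^+$.
  The map $x \mapsto H_x$ is uniformly continuous, and $H_{gx}(gh) = H_x(h)$ for $g \in \Aut(X)$.
  The estimates \eqref{eq:Taylor}, and the last two assertions, also hold in $Z$.
\end{lem}
\begin{proof}
  We may assume that $\|x_0\| = 1$.
  The first estimate holds at $x_0$ with some function $\omega_0 \leq D$, by hypothesis and \eqref{eq:Bregman}.
  It therefore holds, with the same $\omega_0$, on the orbit of $x_0$.
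  For any other $x \in S(X)$, approximate $x$ by points of this orbit and let $H_x$ be a point-wise cluster point of the corresponding forms.

  Thus $H_x(h)$ is the limit of $B(x,th)/t^2$ as $t \rightarrow 0$, uniformly for $x,h \in S(X)$.
  This gives the bounds on $H_x$, its uniform continuity and its equivariance.

  For the second estimate, let $\|v\| = 1$ and $0 < t \leq \|h\|$.
  By convexity,
  \begin{align*}
    2t \langle J(x+h),v \rangle
    & \leq \varphi(x+h+tv) - \varphi(x+h) \\
    & \leq 2t \langle Jx,v \rangle + 2t H_x(h,v) + Dt^2 + 5\omega_0(2\|h\|) \|h\|^2.
  \end{align*}
  Optimising in $t$, we see that $\omega(r) = 3\sqrt{D\omega_0(2r)}$ works for both estimates.
  Being uniform, they pass to $Z$, where the first one again determines $H_x$.
\end{proof}

Let $\kappa_+$ and $\kappa_-$, the constants of \emph{$2$-smoothness} and \emph{$2$-convexity} of $X$, be the least numbers such that for all $x$ and $h$,
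\begin{gather}
  \label{eq:Kappa}
  \kappa_-^{-1} \|h\|^2 \leq \frac{\|x+h\|^2 + \|x-h\|^2}{2} - \|x\|^2 \leq \kappa_+ \|h\|^2.
\end{gather}

\begin{thm}
  \label{thm:Constants}
  Let $X$ be almost transitive and isomorphic to a Hilbert space.
  Then $\kappa_\pm \leq D$.
  If the norm is twice differentiable somewhere, then $\kappa_+ = \kappa_- = D$.
\end{thm}
\begin{proof}
  The inequality follows from \eqref{eq:Bregman}.
  For the equality we may assume that $D > 1$.
  Define quadratic forms
  \begin{gather*}
    A_n(h) = \bE\, H_{Y_n}(h), \qquad A_n'(h) = \bE\, H_{W_n}(h),
  \end{gather*}
  and let $\varepsilon_n = \inf_{t > 0} \bigl( \omega(t) + \eta_n/t^2 \bigr)$, which tends to zero.
  Applying the third item of Lemma~\ref{lem:Extremal} to $th$, and using \eqref{eq:Taylor}, we obtain
  \begin{gather}
    \label{eq:Averages}
    A_n \leq (1+\varepsilon_n) \varphi, \qquad A_n' \geq (1-\varepsilon_n) \varphi.
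  \end{gather}
  On the other hand, \eqref{eq:Kappa} implies that $\kappa_-^{-1} \varphi \leq H_x \leq \kappa_+ \varphi$ for all $x \in S(X)$, so $A_n \geq \kappa_-^{-1} \varphi$ and $A_n' \leq \kappa_+ \varphi$.
  By minimality of $D$, we have $D \leq (1+\varepsilon_n) \kappa_-$ and $(1-\varepsilon_n) D \leq \kappa_+$.
\end{proof}

For the applications we need to know where these constants are attained.

\begin{prp}
  \label{prp:Configuration}
  Assume that $D > 1$ and that the norm is twice differentiable somewhere.
  Then one can sample $y, w, w', k_1, k_2, \ldots \in S(Z)$ so that, in addition to the conclusion of Proposition~\ref{prp:Plane}:
  \begin{enumerate}
  \item $\langle Jw,w' \rangle = \langle Jw',w \rangle = 0$ and $H_w(w') = H_{w'}(w) = D$.
  \item $H_y(k_i) = 1/D$ and $H_w(k_i) = 1$ for all $i$.
  \item $\| \sum a_i k_i \|^2 \leq D \sum a_i^2$ for all finite sequences of scalars.
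  \end{enumerate}
\end{prp}
\begin{proof}
  It suffices to check the corresponding convergences in probability.
  The pairings in the first item tend to zero by Lemma~\ref{lem:Extremal}.
  By \eqref{eq:Covariance} and \eqref{eq:Averages},
  \begin{gather*}
    \bE\, H_{W_n}(W_n') = \bE\, A_n'(W_n) = D_n \bE\, A_n'(Y_n) \geq D_n (1-\varepsilon_n).
  \end{gather*}
  Since $H_{W_n}(W_n') \leq D$, it tends to $D$ in probability, and by symmetry so does $H_{W_n'}(W_n)$.

  Similarly,
  \begin{gather*}
    \bE\, H_{Y_n}(K_{n,i}) = \bE\, A_n(Y_n) = D_n^{-1} \bE\, A_n(W_n) \leq (1+\varepsilon_n)/D_n.
  \end{gather*}
  Since $H_{Y_n}(K_{n,i}) \geq 1/D$, it tends to $1/D$.
  Next, $H_{W_n}(K_{n,i})$ has mean $\bE\, A_n'(Y_n) \geq 1 - \varepsilon_n$.
  It is bounded above by $q_{W_n}^+(K_{n,i})$, which tends to $1$ in $L_1$, so it tends to $1$ as well.

  Finally, fix $q \in \cQ$.
  For $i \neq j$ we have $q(K_{n,i},K_{n,j}) \rightarrow 0$ by Lemma~\ref{lem:Extremal}.
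  We may thus take the $k_i$ orthogonal for the ultrapower of $q$, which gives the third item.
\end{proof}

\section{Polynomial norms}
\label{sec:Polynomial}

Theorem~\ref{thm:Constants} leaves no slack: wherever the norm is as curved as possible, it must still be at least $1/D$-convex nearby.
A polynomial of low degree cannot achieve this.

\begin{thm}
  \label{thm:Polynomial}
  Let $X$ be almost transitive and isomorphic to a Hilbert space.
  If $\|{\cdot}\|^4$ or $\|{\cdot}\|^6$ is a continuous homogeneous polynomial, then $X$ is a Hilbert space.
\end{thm}
\begin{proof}
  Such a norm is analytic away from the origin.
  Assume that $D > 1$, and let $w,w'$ be as in Proposition~\ref{prp:Configuration}.
  Then $P(s,t) = \|sw + tw'\|^{2m}$ is a binary form of degree $2m$, where $m = 2$ or $m = 3$.
  We have
  \begin{gather*}
    \varphi(w + tw') = 1 + Dt^2 + o(t^2), \qquad \varphi(w + tw') \leq 1 + Dt^2,
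  \end{gather*}
  the inequality coming from \eqref{eq:Bregman}.
  So the coefficients of $1$, $t$, $t^2$ and $t^3$ in $P(1,t)$ are $1$, $0$, $mD$ and $0$.
  The same holds with $w$ and $w'$ exchanged, and this determines $P$:
  \begin{gather*}
    P(s,t) =
    \begin{cases}
      s^4 + 2Ds^2t^2 + t^4 & m = 2, \\
      s^6 + 3Ds^4t^2 + 3Ds^2t^4 + t^6 & m = 3.
    \end{cases}
  \end{gather*}

  Let $x = w + w'$ and $h = w - w'$, so $\varphi(x) = \varphi(h)$.
  Expanding $P(1+t,1-t)$, we find
  \begin{gather*}
    \varphi(x + th) = \varphi(x) \bigl( 1 + c_m t^2 + O(t^4) \bigr), \qquad c_2 = \frac{3-D}{1+D}, \qquad c_3 = \frac{5-D}{1+3D}.
  \end{gather*}
  By \eqref{eq:Bregman} we must have $c_m \geq 1/D$.
  In both cases this reads $(D-1)^2 \leq 0$, a contradiction.
\end{proof}

\begin{rmk}
  The theorem applies to all subspaces of commutative or non-commutative $L_4$- and $L_6$-spaces that are almost transitive and isomorphic to a Hilbert space.
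  Their isometries are not assumed to extend to the ambient space.
  In degree $8$ the coefficient of $s^4t^4$ is left undetermined, and the computation above gives no contradiction.
\end{rmk}

\section{Euclidean planes in Fraïssé spaces}
\label{sec:Planes}

A linear map $u$ is \emph{$\delta$-isometric} if $(1+\delta)^{-1} \|x\| \leq \|ux\| \leq (1+\delta) \|x\|$ for all $x$.

\begin{dfn}
  An infinite-dimensional Banach space $X$ is \emph{$k$-Fraïssé} if for every $\varepsilon > 0$ there is $\delta > 0$ with the following property: whenever $E \subseteq X$ has dimension at most $k$ and $u\colon E \rightarrow X$ is $\delta$-isometric, some $g \in \Aut(X)$ satisfies $\| g|_E - u \| \leq \varepsilon$.
  It is \emph{Fraïssé} \cite{FLMT} if it is $k$-Fraïssé for all $k$.
\end{dfn}

Thus $1$-Fraïssé means almost transitive.
In this section we assume that $X$ is $2$-Fraïssé and that $D > 1$.
Lifting maps from $Z$ to $X$ and applying the definition in each coordinate, we see that:
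\begin{enumerate}
\item[(a)] Any two isometric embeddings $\ell_2^2 \rightarrow Z$ differ by an element of $\Aut(Z)$.
\item[(b)] For every $\varepsilon > 0$ there is $\delta > 0$ such that every $\delta$-isometric map $\ell_2^2 \rightarrow Z$ is within $\varepsilon$ of an isometric one.
\end{enumerate}
For (b), compare the given map with the isometric embedding of Proposition~\ref{prp:Plane}.
The next result needs no differentiability hypothesis.

\begin{prp}
  \label{prp:Linear}
  The duality map is linear on every Euclidean subspace of $Z$.
  Consequently, every closed Euclidean subspace of $X$ is $1$-complemented.
\end{prp}
\begin{proof}
  By Proposition~\ref{prp:Plane} and (a), $J$ is linear on every Euclidean plane, hence on every Euclidean subspace.
  Let $V \subseteq X$ be closed and Euclidean.
  For $x \in X$, the map $v \mapsto \langle Jv,x \rangle$ is a linear functional on $V$ of norm at most $\|x\|$.
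  Sending $x$ to the vector of $V$ that represents it defines a contractive projection onto $V$.
\end{proof}

We now perturb a Euclidean plane so that it stays almost Euclidean.
The duality map must then stay almost linear, and this constrains the second derivative of the norm along the plane.

\begin{lem}
  \label{lem:Twist}
  Assume that the norm is twice differentiable somewhere.
  Let $y,w$ be an orthonormal basis of a Euclidean plane $E \subseteq Z$, and let $e_s = (\cos s) y + (\sin s) w$.
  Let $k_i \in S(Z)$ satisfy $\|\sum a_i k_i\|^2 \leq D \sum a_i^2$ for all finite sequences of scalars.
  If $H_{e_s}(k_i) \rightarrow \psi(s)$ uniformly in $s$, then $\psi$ is constant.
\end{lem}
\begin{proof}
  Fix $\theta$ with $\theta/\pi$ irrational.
  By (a) there is $g \in \Aut(Z)$ such that $g e_s = e_{s+\theta}$ for all $s$.
  Let $\gamma_{ij}$ be independent standard Gaussian variables.
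  For a continuous $2\pi$-periodic function $f$, define the random vector
  \begin{gather*}
    v_N(f) = \frac{1}{N} \sum_{i=1}^N \sum_{j=0}^{N-1} \gamma_{ij}\, f(j\theta)\, g^j k_i.
  \end{gather*}
  Comparing the norm with the ultrapower of a member of $\cQ$, we get
  \begin{gather}
    \label{eq:Moments}
    \bE \|v_N(f)\|^2 \leq D \|f\|_\infty^2, \qquad \bE \|v_N(f)\|^4 \leq 3D^2 \|f\|_\infty^4.
  \end{gather}
  Let $\xi_N(s) = v_N\bigl( \cos(s - \cdot) \bigr)$ and fix $\varepsilon > 0$.
  Since $\xi_N(s) = (\cos s) \xi_N(0) + (\sin s) \xi_N(\pi/2)$, the formula
  \begin{gather*}
    u_N(e_s) = e_s + \varepsilon\, \xi_N(s)
  \end{gather*}
  defines a random linear map $u_N\colon E \rightarrow Z$.

  First, we claim that $u_N$ is close to a multiple of an isometric embedding.
  Let $m_N(s) = \bE \|u_N(e_s)\|$.
  By Jensen's inequality and \eqref{eq:Moments}, $1 \leq m_N \leq 1 + \varepsilon\sqrt{D}$, and the functions $m_N$ are uniformly Lipschitz.
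  Applying $g$ to $u_N(e_s)$ shifts the index $j$ by one.
  The result has the law of $u_N(e_{s+\theta})$, except that $j$ runs from $1$ to $N$ instead of from $0$ to $N-1$.
  Each of the two boundary terms has $L_2$-norm at most $\varepsilon \sqrt{D/N}$, so
  \begin{gather*}
    |m_N(s+\theta) - m_N(s)| \leq 2\varepsilon \sqrt{D/N}.
  \end{gather*}
  Every uniform cluster point of $(m_N)$ is therefore invariant under an irrational rotation, hence constant.
  Thus the oscillation of $m_N$ tends to zero.

  The hypothesis on the $k_i$ gives $\sum_i \lambda(g^j k_i)^2 \leq D$ for every $\lambda \in S(Z^*)$ and every $j$.
  So $\|u_N(e_s)\|$ is an $\varepsilon\sqrt{D/N}$-Lipschitz function of $(\gamma_{ij})$, and by the Gaussian Poincaré inequality its variance is at most $\varepsilon^2 D/N$.
  Applying this on a finite net of the circle, we see that for each $\delta > 0$ the map $u_N/m_N(0)$ is $\delta$-isometric with probability tending to one.
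  By (b), our claim is proved.

  Second, fix $s$ and consider the functional
  \begin{gather*}
    \Lambda_N = J u_N(e_s) - (\cos s)\, J u_N(e_0) - (\sin s)\, J u_N(e_{\pi/2}).
  \end{gather*}
  The map $J$ is homogeneous and Lipschitz, and by Proposition~\ref{prp:Linear} it is linear on Euclidean planes.
  By the claim, $\|\Lambda_N\| \rightarrow 0$ in probability.
  By \eqref{eq:Moments}, $\|\Lambda_N\|$ is bounded in $L_4$, so it tends to zero in $L_2$.
  Hence, for every $f$,
  \begin{gather}
    \label{eq:AlmostLinear}
    \lim_{N \rightarrow \infty} \bE \langle \Lambda_N, v_N(f) \rangle = 0.
  \end{gather}

  Lastly, we compute this expectation to first order in $\varepsilon$.
  Since $v_N(f)$ has mean zero, \eqref{eq:Taylor} yields
  \begin{gather*}
    \bE \langle J u_N(e_s), v_N(f) \rangle = \varepsilon\, \bE\, H_{e_s}\bigl( \xi_N(s), v_N(f) \bigr) + o(\varepsilon).
  \end{gather*}
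  The error is uniform in $N$ and $s$, by \eqref{eq:Moments} and the boundedness of $\omega$.
  By equivariance $H_{e_s}(g^j k_i) = H_{e_{s-j\theta}}(k_i)$, so
  \begin{gather*}
    \bE\, H_{e_s}\bigl( \xi_N(s), v_N(f) \bigr) = \frac{1}{N^2} \sum_{i=1}^N \sum_{j=0}^{N-1} f(j\theta) \cos(s - j\theta)\, H_{e_{s-j\theta}}(k_i).
  \end{gather*}
  Let $F(t) = \psi(t) \cos t$, a continuous function.
  By equidistribution of $(j\theta)$, the last expression tends to $(f * F)(s)$, the convolution being taken for the normalised measure on the circle.

  We now divide \eqref{eq:AlmostLinear} by $\varepsilon$ and let $\varepsilon \rightarrow 0$, obtaining
  \begin{gather*}
    (f * F)(s) = (\cos s)\, (f * F)(0) + (\sin s)\, (f * F)(\pi/2).
  \end{gather*}
  Letting $f$ run through an approximate identity, we get the same relation for $F$.
  Since $F(\pi/2) = 0$, it says that $\psi(s) \cos s = \psi(0) \cos s$.
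  By continuity, $\psi$ is constant.
\end{proof}

\begin{thm}
  \label{thm:FraisseRenorming}
  Let $X$ be $2$-Fraïssé and isomorphic to a Hilbert space.
  If its norm is twice differentiable somewhere, then $X$ is a Hilbert space.
\end{thm}
\begin{proof}
  Assume that $D > 1$, and take $y$, $w$ and $(k_i)$ from Proposition~\ref{prp:Configuration}.
  By Lemma~\ref{lem:Taylor} the functions $s \mapsto H_{e_s}(k_i)$ are uniformly bounded and equicontinuous.
  After passing to a subsequence they converge uniformly to some $\psi$.
  We have $\psi(0) = 1/D$ and $\psi(\pi/2) = 1$, which contradicts Lemma~\ref{lem:Twist}.
\end{proof}

\section{Smooth Fraïssé spaces}
\label{sec:SmoothFraisse}

We no longer assume that $X$ is isomorphic to a Hilbert space.
We shall use Kwapień's theorem \cite{Kwa}, that a space of type $2$ and cotype $2$ is isomorphic to a Hilbert space, together with the following results.

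\begin{fct}[Deville, see {\cite[Chapter~V, \S 4]{DGZ}}]
  \label{fct:Deville}
  An infinite-dimensional Banach space with a $C^\infty$ norm and no copy of $c_0$ has cotype $r$ and contains a copy of $\ell_r$, for some even integer $r$.
\end{fct}

\begin{fct}[Pisier, see {\cite[13.16]{MS}}]
  \label{fct:Pisier}
  Assume that $X$ has non-trivial type, has cotype $r < \infty$, and has no smaller cotype.
  Then there is $C$ such that for all $N$ and $\delta > 0$ there is a $\delta$-isometric map $\ell_r^N \rightarrow X$ with $C$-complemented range.
\end{fct}

The first two facts are combined in this way in \cite{Cab}.
The third is the reason why $L_4, L_6, \ldots$ are not Fraïssé.

\begin{fct}[Randrianantoanina \cite{Ran1}, see \cite{FLMT}]
  \label{fct:Even}
  For every even $r \geq 4$ there are finite-dimensional subspaces $E_n, F_n \subseteq L_r[0,1]$ such that $E_n$ is isometric to $F_n$, the $E_n$ are uniformly complemented, and the $F_n$ are not.
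\end{fct}

\begin{thm}
  \label{thm:SmoothFraisse}
  A Fraïssé Banach space $X$ is a Hilbert space if either of the following holds:
  \begin{enumerate}
  \item The space has cotype $2$ and its norm is twice differentiable somewhere.
  \item The norm is of class $C^\infty$.
  \end{enumerate}
\end{thm}
\begin{proof}
  In both cases the upper bound in \eqref{eq:Kappa} holds, with some constant, for one unit vector $x$ and all small $h$.
  By almost transitivity it holds for all unit vectors $x$.
  It is trivial when $\|h\|/\|x\|$ is bounded below, so after increasing the constant it holds for all $x$ and $h$.
  Hence $X$ has type $2$.
  In the first case we conclude by Kwapień's theorem and Theorem~\ref{thm:FraisseRenorming}.

  In the second case $X$ contains no copy of $c_0$, so let $r$ be as in Fact~\ref{fct:Deville}.
  If $r = 2$ we are in the first case.
  Assume then that $r \geq 4$, and let $C$ be as in Fact~\ref{fct:Pisier}.
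  Let $E_n, F_n$ be as in Fact~\ref{fct:Even}, with every $E_n$ being $C_0$-complemented, and fix $n$.

  Let $L \subseteq L_r[0,1]$ be the range of the conditional expectation onto a fine dyadic partition, so $L$ is $1$-complemented and isometric to some $\ell_r^N$.
  Let $E', F' \subseteq L$ be the images of $E_n, F_n$, and let $j\colon L \rightarrow X$ be $\delta$-isometric with $C$-complemented range.
  If the partition is fine enough and $\delta$ is small enough, then $E'$ is $2C_0$-complemented in $L$, and $jE'$ is $3CC_0$-complemented in $X$.

  We can moreover make the natural map $jE' \rightarrow jF'$ as nearly isometric as we wish.
  Since $X$ is Fraïssé, this map is then as close as we wish to the restriction of an automorphism, so $jF'$ is $4CC_0$-complemented in $X$.
  It follows that $F'$ is $5CC_0$-complemented in $L$, and therefore in $L_r[0,1]$.
  Thus $F_n$ is $6CC_0$-complemented in $L_r[0,1]$.
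  This bound does not depend on $n$, a contradiction.
\end{proof}

The known Fraïssé spaces show that neither hypothesis can simply be weakened.
For $p < 2$ the space $L_p[0,1]$ has cotype $2$.
For non-even $p > k$ its norm is of class $C^k$, so cotype $2$ cannot be omitted from the first item, and $C^\infty$ cannot be replaced by any $C^k$ in the second.

\begin{qst}
  Does Theorem~\ref{thm:FraisseRenorming} hold without the differentiability hypothesis?
  Does Theorem~\ref{thm:Polynomial} hold in every even degree?
  By Proposition~\ref{prp:Linear}, all closed Euclidean subspaces of a counter-example to the first question would be $1$-complemented.
\end{qst}

\end{document}
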